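# Cut or flip: a short proof of Chebikin's equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin proved that 3-descents and 3-inversions have the same joint distribution as alternating descents and alternating inversions. We give a short, self-contained proof of the theorem in its finest form. Draw cards one at a time from a row. If the row is cut after each draw, the skipped cards record 3-inversions. If it is flipped instead, they record alternating inversions. Both moves send the skipped cards to the end of the row, and the theorem follows.

## 1. The theorem and its earlier proofs

Let $n\ge1$, and let $\mathfrak S_n$ be the set of permutations $\omega_1\cdots\omega_n$ of $[n]=\{1,\dots,n\}$. Let $\tilde{\mathfrak S}_{n+1}$ be the set of permutations $\sigma_0\sigma_1\cdots\sigma_n$ of $\{0,1,\dots,n\}$ with $\sigma_0=0$. These are the permutations of $[n+1]$ beginning with $1$ that appear in [2], with letters and positions lowered by one.

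A word of three distinct numbers is *odd* if its relative order is $132$, $213$ or $321$. For $1\le i<j\le n$, the pair $(i,j)$ is

- a *3-inversion* of $\sigma\in\tilde{\mathfrak S}_{n+1}$ if $\sigma_{i-1}\sigma_i\sigma_j$ is odd;
- an *alternating inversion* of $\omega\in\mathfrak S_n$ if $i$ is odd and $\omega_i>\omega_j$, or $i$ is even and $\omega_i<\omega_j$.

Write $i_3(\sigma)$ and $\hat\imath(\omega)$ for the numbers of these inversions. Write $c^3_i(\sigma)$ and $\hat c_i(\omega)$ for the numbers of them with first entry $i$. The sequences $(c^3_i)$ and $(\hat c_i)$ are the two *codes*.

In either setting, $i$ is a *descent* if $(i,i+1)$ is an inversion. This defines the *3-descent set* $D_3(\sigma)$ and the *alternating descent set* $\hat D(\omega)$. They are the same subsets of $[n-1]$ as in [2].

**Theorem 1 (Chebikin [2]).** *There is a bijection $\sigma\mapsto\omega$ from $\tilde{\mathfrak S}_{n+1}$ to $\mathfrak S_n$ such that*

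$$D_3(\sigma)=\hat D(\omega)\qquad\text{and}\qquad c^3_i(\sigma)=\hat c_i(\omega)\quad\text{for all } i.$$

*In particular, $D_3$ and $\hat D$ are equidistributed, and*

$$\sum_{\sigma\in\tilde{\mathfrak S}_{n+1}}t^{|D_3(\sigma)|}q^{i_3(\sigma)}=\sum_{\omega\in\mathfrak S_n}t^{|\hat D(\omega)|}q^{\hat\imath(\omega)}.$$

The polynomial identity is Theorem 3.7 of [2], and the equidistribution of descent sets is Theorem 2.3. The refinement by codes comes from Propositions 3.2, 3.4 and 3.8. We use the numbering of the April 2008 arXiv version. The published version calls 3-descents *odd 3-factors*.

### Earlier proofs

The simplest proof of the full theorem that I know is Chebikin's. He shows that each code is a bijection onto the sequences $(a_i)$ with $0\le a_i\le n-i$. He then proves, by a separate case analysis for each code, that

$$i\text{ is a descent}\iff a_i+a_{i+1}\ge n-i. \tag{1}$$

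There are three other proofs of the statement about descent sets.

- Pylyavskyy's proof, given in [2, Section 2], uses a sequence of nested arcs on a circle.
- Ramassamy [6] gives a recursive bijection in the language of cyclic orders. He also remarks that it would be easier to check that both sides satisfy the same boustrophedon recurrence. His bijection and Pylyavskyy's count letters on arcs, so they are close relatives of the code bijection, but neither is stated for inversions.
- Ayyer, Josuat-Vergès and Ramassamy [1] express the number of cyclic orders with a given 3-descent set as a volume. This gives a very short proof for descent sets, but their map does not preserve inversions (see Section 3).

### What is new

The contribution is the proof in Section 2. It realizes both kinds of inversion in one process and compares the two descent sets directly, without (1) or any recurrence. It uses no earlier result. It also applies unchanged to a larger family of statistics (Proposition 2). The bijection is necessarily Chebikin's, since the condition on codes determines it.

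The two moves used in the proof are classical. Recording the places from which items leave a list is the idea of the Lehmer code. The cut is the move of Josephus-type elimination games, such as the coin-tossing game of Moritz and Williams [5]; see also Rawlings [7]. The flip underlies the Seidel–Entringer boustrophedon [3, 4]. The new step is to play the two side by side.

## 2. Proof of Theorem 1

Lay out cards $1,2,\dots,n$ from left to right and draw them one at a time, in any order. When $x$ is drawn from the row $A\,x\,B$, say that the cards of $A$ are *skipped*. We consider two games, which differ in how the row is rearranged after each draw:

$$\textbf{cut:}\quad A\,x\,B\ \longrightarrow\ B\,A,\qquad\qquad \textbf{flip:}\quad A\,x\,B\ \longrightarrow\ B^{\rm rev}A^{\rm rev}.$$

Here "rev" denotes reversal.

**The bijection.** A play of either game can be specified by the sequence of cards drawn. It can equally be specified by the sequence of places $(p_1,\dots,p_n)\in[n]\times[n-1]\times\dots\times[1]$ from which they are drawn. Use the same places in both games, and let the cut game draw $\sigma_1,\dots,\sigma_n$ and the flip game draw $\omega_1,\dots,\omega_n$. With $\sigma_0=0$, this defines a bijection $\sigma\mapsto\omega$.

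**Skips are inversions.** In the flip game, the row before draw $i$ is increasing for odd $i$ and decreasing for even $i$. So $\omega_j$ is skipped at draw $i$ exactly when $(i,j)$ is an alternating inversion.

For the cut game, write $0,1,\dots,n$ clockwise on a circle. A word $xyz$ is odd exactly when, going clockwise from $x$, we meet $z$ before $y$. The row before draw $i$ lists the remaining cards clockwise from $\sigma_{i-1}$. Indeed, this holds for $i=1$, and if that list is $A\,\sigma_i\,B$, then clockwise from $\sigma_i$ we meet $B$ and then $A$. So $\sigma_j$ is skipped at draw $i$ exactly when $(i,j)$ is a 3-inversion.

Hence $c^3_i(\sigma)=p_i-1=\hat c_i(\omega)$.

**Descents agree.** In either game, $i$ is therefore a descent exactly when draw $i+1$ takes a card skipped at draw $i$. Both moves put those cards in the last $p_i-1$ places, and both games make draw $i+1$ from the same place. Hence $D_3(\sigma)=\hat D(\omega)$. ∎

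### Example

Take $n=5$ and the places $(3,3,1,2,1)$. The card being drawn is in bold, and the cards skipped at the previous draw are in brackets.

| Draw | Place | Cut game | Flip game |
|---|---|---|---|
| 1 | 3 | 1 2 **3** 4 5 | 1 2 **3** 4 5 |
| 2 | 3 | 4 5 [**1** 2] | 5 4 [**2** 1] |
| 3 | 1 | **2** [4 5] | **1** [4 5] |
| 4 | 2 | 4 **5** | 5 **4** |
| 5 | 1 | [**4**] | [**5**] |

Thus $\sigma=031254$ corresponds to $\omega=32145$. Both have code $(2,2,0,1,0)$. Draws $2$ and $5$ take a bracketed card, so $D_3(\sigma)=\hat D(\omega)=\{1,4\}$.

## 3. Comparison with the earlier proofs

The table shows what becomes of each step of Chebikin's proof.

| Step in [2] | In Section 2 |
|---|---|
| Invariance under cyclic shifts of the letters (Lemmas 2.1 and 3.1) | Replaced by reading the row on a circle. Letters are never relabelled. |
| The 3-code is bijective, by an inductive construction and a count (Proposition 3.2) | Immediate: a card and its place determine each other. |
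| The alternating code is bijective, by reduction to the Lehmer code (Proposition 3.4) | The same observation. |
| Criterion (1) for alternating descents, by cases (Lemma 3.9) | Not needed. |
| Criterion (1) for 3-descents, by a cyclic shift and cases (Lemma 3.10) | Not needed. |

The last two lemmas are the core of the original argument. Their role is taken by the fact that $BA$ and $B^{\rm rev}A^{\rm rev}$ both end with the cards of $A$.

The volume argument is comparably short, but it proves less. Take $y_0=0$ and a generic point $(y_1,\dots,y_n)\in(0,1)^n$, and put $x_i=(y_i-y_{i-1})\bmod 1$. This measure-preserving change of variables is the one used in [1], and it goes back to Stanley [8]. The word $y_{i-1}y_iy_{i+1}$ is odd exactly when $x_i+x_{i+1}>1$. Now set $z_i=x_i$ for odd $i$ and $z_i=1-x_i$ for even $i$. Then $D_3(y)=\hat D(z)$, and comparing volumes gives the equidistribution of descent sets.

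However, $y=(0,\,0.2,\,0.3,\,0.4)$ has no 3-inversion, while its image $z=(0.2,\,0.9,\,0.1)$ has the alternating inversion $(1,3)$. The same holds at all nearby points. So this map does not give the joint distribution.

## 4. Two by-products

Neither result in this section is needed for Theorem 1.

The first says that nothing is special about cutting or flipping. Consider any deterministic rule that rearranges the row after each draw so that the cards just skipped occupy the last places. The rule may depend on the whole history of the play. If the cards are drawn in the order $w_1\cdots w_n$, let $a_i(w)$ be the number of cards skipped at draw $i$. Let $D(w)$ be the set of $i$ such that $w_{i+1}$ is skipped at draw $i$.

**Proposition 2.** *For every such rule, $(D,a_1,\dots,a_n)$ has the same distribution on $\mathfrak S_n$ as $(\hat D,\hat c_1,\dots,\hat c_n)$. Moreover, criterion (1) holds, and*

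$$\sum_{w\in\mathfrak S_n}q^{a_1(w)+\dots+a_n(w)}=\prod_{k=1}^n(1+q+\dots+q^{k-1}).$$

*Proof.* Match each play with the play of the flip game that uses the same places. Both skip $p_i-1$ cards at draw $i$ and move them to the end. So the codes and the descent sets agree, as in Section 2.

After draw $i$ there are $n-i$ cards, and the next draw is from place $a_{i+1}+1$. This is one of the last $a_i$ places exactly when $a_{i+1}+1>n-i-a_i$, which is (1).

The product formula holds because the numbers $a_i=p_i-1$ range independently over $0,\dots,n-i$. ∎

The circle also gives Chebikin's relation between $i_3$ and the major index [2, Proposition 3.11]. The argument is the familiar count of rounds in an elimination game (compare [5, 7]).

**Proposition 3.** *For $\sigma\in\tilde{\mathfrak S}_{n+1}$,*

$$i_3(\sigma)=\sum_{\substack{1\le i<n\\ \sigma_i>\sigma_{i+1}}}(n-i).$$

*Proof.* Walk clockwise from $0$, stopping at $\sigma_1,\sigma_2,\dots$ in turn. For fixed $j$, the number of 3-inversions $(i,j)$ is the number of times we pass $\sigma_j$ before stopping there. This equals the number of laps completed by then. We complete a lap between $\sigma_i$ and $\sigma_{i+1}$ exactly when $\sigma_i>\sigma_{i+1}$. So the number is $\#\{i<j:\sigma_i>\sigma_{i+1}\}$. Summing over $j$ gives the formula. ∎

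## References

1. A. Ayyer, M. Josuat-Vergès and S. Ramassamy, *Extensions of partial cyclic orders and consecutive coordinate polytopes*, Ann. H. Lebesgue 3 (2020), 275–297. arXiv:1803.10351.
2. D. Chebikin, *Variations on descents and inversions in permutations*, Electron. J. Combin. 15 (2008), #R132. arXiv:0804.1935.
3. R. C. Entringer, *A combinatorial interpretation of the Euler and Bernoulli numbers*, Nieuw Arch. Wisk. (3) 14 (1966), 241–246.
4. J. Millar, N. J. A. Sloane and N. E. Young, *A new operation on sequences: the boustrophedon transform*, J. Combin. Theory Ser. A 76 (1996), 44–54.
5. R. H. Moritz and R. C. Williams, *A coin-tossing problem and some related combinatorics*, Math. Mag. 61 (1988), 24–29.
6. S. Ramassamy, *Extensions of partial cyclic orders, Euler numbers and multidimensional boustrophedons*, Electron. J. Combin. 25(1) (2018), #P1.66. arXiv:1706.03386.
7. D. Rawlings, *Bernoulli trials and permutation statistics*, Internat. J. Math. Math. Sci. 15 (1992), 291–311.
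8. R. P. Stanley, *Eulerian partitions of a unit hypercube*, in Higher Combinatorics (M. Aigner, ed.), Reidel, Dordrecht, 1977, p. 49.
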